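# Integrating Lie algebra cocycles of arbitrary degree on infinite-dimensional Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a Lie group modeled on a locally convex space and $A$ a smooth $G$-module whose identity component is a quotient of a Mackey complete space by a discrete subgroup. Neeb described the kernel and the image of the differentiation map from Lie group cohomology to Lie algebra cohomology in degree two, for connected $G$. We describe them in every degree, with no hypothesis on $G$. The main result is a spectral sequence leading from the cohomology of $BG$, with coefficients in the Lie algebra cohomology, to the cohomology of an explicit complex of locally smooth cochains. It gives an integrability criterion for abelian extensions of non-connected groups, and a period-flux exact sequence in degree $n$ for $(n-2)$-connected groups. Examples show that in degree three, on a connected group, periods and fluxes no longer decide integrability.

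## Introduction

Let $G$ be a Lie group modeled on a locally convex space, $A$ a smooth $G$-module, and $\mathfrak g$, $\mathfrak a$ their Lie algebras. The group cochains which are smooth near the identity form a complex $C^*_s(G,A)$, and differentiation induces maps
$$D_n\colon H^n_s(G,A)\to H^n_c(\mathfrak g,\mathfrak a),\qquad n\ge2,$$
into continuous Lie algebra cohomology. In [Ne04] Neeb asks for the kernel and the image of $D_n$. He answers this for $n=2$, connected $G$ and $A=\mathfrak a/\Gamma_A$ by the exact sequence
$$\operatorname{Hom}(\pi_1(G),A^G)\to H^2_s(G,A)\to H^2_c(\mathfrak g,\mathfrak a)\to \operatorname{Hom}(\pi_2(G),A)\times\operatorname{Hom}(\pi_1(G),H^1_c(\mathfrak g,\mathfrak a)),$$
whose last map consists of the period and the flux homomorphism. Non-connected groups are left open there, and degree three is proposed in [Ne07].

We treat all degrees and all Lie groups. Extensions of a non-connected group are described by those locally smooth $2$-cocycles for which every function $x\mapsto f(g,x)-f(gxg^{-1},g)$ is also smooth near $\mathbf 1$. This expression is the value of $f$ on a shuffle product. Imposing the same condition on all shuffle products defines a subcomplex $C^*_{sh}(G,A)\subseteq C^*_s(G,A)$. Our main result (Theorem V.1) is a spectral sequence
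$$E_2^{p,q}=H^p\big(BG,H^q_c(\mathfrak g,A)\big)\ \Longrightarrow\ H^{p+q}_{sh}(G,A)$$
with edge homomorphism $D$. Here $H^q_c(\mathfrak g,A)=H^q_c(\mathfrak g,\mathfrak a)$ for $q\geq 2$. The group $G$ need not be connected, regular, metrizable or paracompact, and $A$ need not be connected. We also prove the following.

1. An abelian Lie algebra extension integrates to an extension of $G$ by $A$ if and only if its class is $G$-invariant and two obstructions vanish (Corollary V.2).
2. A second spectral sequence describes the kernel and the image of $D_n$ on $H^n_s(G,A)$ itself. If $G$ is $(n-2)$-connected, then $H^n_s=H^n_{sh}$ (Theorem V.3).
3. For $(n-2)$-connected $G$, Neeb's exact sequence holds in degree $n$, with period and flux given by explicit integrals (Theorem VI.2).
4. For vector space modules over smoothly paracompact groups, $H^*_{sh}$ is the cohomology of globally smooth cochains (Theorem VII.1).

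One might hope that periods and fluxes decide integrability in every degree on every connected group. In Section VIII we show that their vanishing is neither sufficient nor necessary for a class to lie in $D_3(H^3_s(G,A))$.

The closest earlier result in higher degrees is due to Nariman [Na26, Th. 2.5]. He identifies continuous cohomology with trivial real coefficients with the derived sections of a homotopy coherent local system of Lie algebra cochains on $BG$, which yields a spectral sequence of the above shape. His groups are regular, separable Fréchet–Lie groups with reflexive Lie algebra, subject to further conditions. We do not construct such a local system. Our method removes the conditions on $G$ and admits the non-trivial and torus-valued modules needed in extension theory. Other proofs of the degree two criterion are given in [He10] and [Vi08], and [Ne07, Th. III.8] gives an obstruction to enlarging an equivariant central extension of a normal subgroup. For finite-dimensional groups see [vE55] and [Wo14].

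It is stated in [FW12], and used in [WW15], that for vector space coefficients the cochains which are continuous (smooth) near the identity have the same cohomology as the globally continuous (smooth) ones. As stated, this fails for $H^3(\mathbb R/\mathbb Z,\mathbb R)$ (Example VIII.4). Theorem VII.1 is a corrected version in the smooth case. We use no results from these two papers.

Sections I and II adapt the shuffle technique of Hochschild and Serre [HS53], with the germ of $G$ at $\mathbf 1$ in the role of the normal subgroup. The main new ingredient is the exactness result Proposition I.4. Section III shows that the resulting "quotient" has the cohomology of $BG$, and Section IV that the smooth germs have the cohomology of $\mathfrak g$. Sections V–VII contain the main results and Section VIII the examples. Three facts on Alexander–Spanier cochains are proved in an appendix.

## 0. Preliminaries and notation

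Lie groups and smooth modules are as in [Ne04], which we cite with the numbering of the February 2004 preprint. We write $G_0$ for the identity component and $\pi_0(G)=G/G_0$. A $\pi_0(G)$-module is regarded as a local system on the classifying space $BG$. The notation $H^*(BG,\cdot)$ and $H^*_{\rm sing}(G,\cdot)$ refers to singular cohomology.

The complex of all normalized cochains $f\colon G^n\to A$ is denoted by $C^*(G,A)$. The homogeneous form of $f$ is
$$\hat f(g_0,\dots,g_n)=g_0.f(g_0^{-1}g_1,\dots,g_{n-1}^{-1}g_n).$$
Normalization does not change the cohomology of a cosimplicial abelian group, and we use this freely. The group $G$ acts on $C^*(G,A)$ by
$$(g.f)(x_1,\dots,x_n)=g.f(g^{-1}x_1g,\dots,g^{-1}x_ng).$$
On $\hat f$ this is right translation of all arguments by $g$.

We shall use the following condition on a smooth module.

**(R)** $A_0\cong\mathfrak a/\Gamma_A$, where $\mathfrak a$ is Mackey complete (for instance sequentially complete) and $\Gamma_A$ is discrete.

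Let $q_A\colon\mathfrak a\to A_0$ be the quotient map. Under (R), smooth $\mathfrak a$-valued forms can be integrated over smooth cubes, Stokes' Theorem holds, and the integrals depend smoothly on parameters.

Let $C^*_c(\mathfrak g,A)$ be the complex
$$A\to C^1_c(\mathfrak g,\mathfrak a)\to C^2_c(\mathfrak g,\mathfrak a)\to\cdots,$$
where the first map sends $a$ to the derivative at $\mathbf 1$ of $g\mapsto g.a-a$. Then $H^0_c(\mathfrak g,A)=A^{G_0}$, and $H^q_c(\mathfrak g,A)=H^q_c(\mathfrak g,\mathfrak a)$ for $q\ge2$. Under (R), $H^1_c(\mathfrak g,A)$ is the cokernel of the characteristic homomorphism $\pi_0(A)\to H^1_c(\mathfrak g,\mathfrak a)$ of [Ne04, Def. III.6].

We write $\omega^{\rm eq}$ for the equivariant form on $G$ with value $\omega$ at $\mathbf 1$, and $a^{\rm eq}(g)=g.a$ in degree $0$. We need the following facts from [Ne04, Prop. A.6, Lemma B.5, Th. B.6, Lemma B.7]. If $F$ is a smooth $A$-valued function near the diagonal of a power $X^{n+1}$ of a manifold, then differentiating once in each of the last $n$ variables and alternating gives an $n$-form $\tau F$ on $X$. With $\tau F=F$ for $n=0$, we have $\tau d=d\tau$. Moreover $\tau\hat f=(Df)^{\rm eq}$ and $d(\omega^{\rm eq})=(d\omega)^{\rm eq}$, where
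$$(Df)(x_1,\dots,x_n)=\sum_{\pi\in S_n}\operatorname{sgn}(\pi)\,(\partial_1\cdots\partial_nf)(\mathbf 1,\dots,\mathbf 1)(x_{\pi(1)},\dots,x_{\pi(n)}).$$
Thus $D$, with $D_0=\mathrm{id}_A$, is a $G$-equivariant chain map into $C_c^*(\mathfrak g,A)$.

## I. Shuffle products

In Sections I–III, $G$ may be any topological group with a basis of contractible open identity neighborhoods. Every Lie group has this property.

**Definition I.1.** Let $B_n$ be the free abelian group on the words of length $n$ with letters in $G\setminus\{\mathbf 1\}$. A word containing $\mathbf 1$ is read as $0$, so normalized cochains are homomorphisms on $B_n$. For a word $a$ we write $|a|$ for its length, $\bar a$ for the product of its letters, and ${}^ua$ for the word with letters $ua_iu^{-1}$.

For words $a=(a_1,\dots,a_p)$ and $b$, let $a*b$ be the signed sum of all shuffles of $a$ and $b$, where a letter of $b$ preceded by exactly $i$ letters of $a$ is conjugated by $a_{i+1}\cdots a_p$. The letters of $a$ are not changed. For example,
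$$(g)*(x)=(g,x)-(gxg^{-1},g).$$

Every word in $a*b$ has product $\bar a\bar b$. More generally, a tail of such a word, made from tails $a''$ of $a$ and $b''$ of $b$, has product $\overline{a''}\,\overline{b''}$. Consequently $*$ is associative: in both $(a*b)*c$ and $a*(b*c)$, a letter of $c$ followed by $a''$ and $b''$ is conjugated by $\overline{a''}\,\overline{b''}$.

Cutting every word of $a*b$ after its $m$-th letter gives
$$\sum(-1)^{|a''||b'|}\,\big(a'*{}^{\overline{a''}}b'\big)\otimes(a''*b''),\tag{1.1}$$
summed over all factorizations $a=a'a''$, $b=b'b''$ with $|a'|+|b'|=m$.

**Definition I.2.** For an abelian group $V$, let $N^p(G,V)$ consist of those $c\in\operatorname{Hom}(B_p,V)$ such that, for each word $a$ with $|a|<p$, we have $c(a*x)=0$ for all $x$ in some identity neighborhood of $G^{p-|a|}$.

The neighborhood may depend on $a$. The next lemma deals with this dependence.

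**Lemma I.3.** *Let $(U_a)$ be a family of identity neighborhoods, indexed by all words, such that $U_b\subseteq U_a$ whenever $a$ is a subsequence of $b$. Then there is a set $R$ of words such that the elements*
$$a*b,\qquad a\in R,\quad b\text{ a possibly empty word with letters in }U_a,$$
*form a basis of $\bigoplus_nB_n$.*

**Proof.** In a word $w$ we mark positions recursively. Put $m_0=0$, and let $m_{k+1}$ be the least $i>m_k$ with $w_i\notin U_{(w_1,\dots,w_{m_k})}$, as long as there is one. Let $m(w)$ be the last marked position, and put $R=\{w: m(w)=|w|\}$. Each word is uniquely a concatenation $w=ab$ with $a\in R$ and all letters of $b$ in $U_a$, and then $|a|=m(w)$.

Let $w'$ be a word occurring in $a*b$. Suppose the letters of $a$ stand at the positions $\iota(1)<\dots<\iota(|a|)$, and put $\iota(0)=0$. We claim that $\iota$ maps the marks $m_k$ of $a$ to marks of $w'$. Assume this for $m_k$, and let $m'$ be the last mark of $w'$ before $\iota(m_{k+1})$. Then $m'\ge\iota(m_k)$, so
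$$U_{(w'_1,\dots,w'_{m'})}\subseteq U_{(a_1,\dots,a_{m_k})}\not\ni a_{m_{k+1}}.$$
Hence $\iota(m_{k+1})$ is marked, which proves the claim.

It follows that $m(w')\geq\iota(|a|)>m(w)$ for every non-trivial shuffle. The trivial shuffle gives $w$. Since $m(\cdot)\le n$ on words of length $n$, the endomorphism $ab\mapsto a*b$ of $B_n$ is unipotent, hence bijective. ∎

**Proposition I.4.** *The functor $N^p(G,\cdot)$ on abelian groups is exact.*

**Proof.** Left exactness is clear. Let $V\to V'$ be surjective and $c\in N^p(G,V')$. Choose neighborhoods $U_a$ such that $c(a*b)=0$ whenever $|a|+|b|=p$ and $b$ is non-empty with letters in $U_a$. A word has only finitely many subsequences, so after shrinking we may apply Lemma I.3.

Define $\tilde c\colon B_p\to V$ on the resulting basis. Put $\tilde c(a*b)=0$ if $b$ is non-empty, and let $\tilde c(a)$ be any lift of $c(a)$ for $a\in R$ of length $p$. Then $\tilde c$ lifts $c$.

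If $|g|<p$, expand $g=\sum_i n_i\,a_i*b_i$ in the basis. Then
$$g*x=\sum_in_i\,a_i*(b_i*x).$$
For $x\in G^{p-|g|}$ near the identity, each $b_i*x$ is a combination of non-empty words with letters in $U_{a_i}$. Hence $\tilde c(g*x)=0$, and $\tilde c\in N^p(G,V)$. ∎

## II. The filtration defined by the identity germ

For $f\in C^{p+q}(G,A)$ and $g\in G^p$, define $f_g\in C^q(G,A)$ by
$$f_g(x)=f\big(g*{}^{\bar g^{-1}}x\big).$$
Let $M^*(G,A)$ be the complex of germs at the identity of arbitrary normalized cochains. We write $\psi^pf\in C^p(G,M^q(G,A))$ for the map sending $g$ to the germ of $f_g$.

For tuples $u=(u_0,\dots,u_p)$ and $X=(X_0,\dots,X_q)$, let $u\times X$ be their Eilenberg–Zilber product with vertices $X_ju_i$. This is the signed sum over all monotone lattice paths from $(0,0)$ to $(p,q)$. By inspection,
$$\widehat{f_g}(X)=\hat f(u\times X)\quad\text{for}\quad u=(\mathbf 1,g_1,g_1g_2,\dots,\bar g).$$
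We have $(hu)\times X=u\times(Xh)$ for $h\in G$. So the homogeneous form of $\psi^pf$ sends any $u$ to the germ of $\hat f(u\times\cdot\,)$. The identity $\partial(u\times X)=\partial u\times X+(-1)^pu\times\partial X$ now gives
$$\psi^p(df)=d'\psi^{p-1}f+(-1)^pd''\psi^pf.\tag{2.1}$$
Here $d'$ is the group differential for the modules $M^q(G,A)$, and $d''$ is the differential of $M^*(G,A)$.

**Definition II.1.** We consider three situations, each with a class of *admissible* maps from open subsets of $G^q$ to $A$.

- (a) $G$ is a Lie group, $A$ is a smooth module, and admissible means smooth.
- (b) $A$ is an abstract $G$-module, and all maps are admissible.
- (c) $G$ is a Lie group, $\mathfrak a$ is a smooth locally convex module, and $A=C^\infty(G^{m+1},\mathfrak a)$ with $(g.\phi)(u)=g.\phi(g^{-1}u)$. Admissible means jointly smooth in all variables.

The admissible germs form a $G$-invariant subcomplex $L^*\subseteq M^*(G,A)$ with $L^0=A$. We put
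$$C^n_{sh}(G,A)=\{f\in C^n(G,A):\psi^pf\text{ has values in }L^{n-p}\text{ for }0\le p\le n\},$$
$$F^pC^n_{sh}=\{f\in C^n_{sh}(G,A):\psi^if=0\text{ for }i<p\}.$$
By (2.1) these are subcomplexes, and $F^{n+1}C^n_{sh}=0$.

**Remark II.2.** In situation (b), $C^*_{sh}=C^*$. In situation (a), $f\in C^n_{sh}$ means that $x\mapsto f(a*x)$ is smooth near the identity for every word $a$. Thus $C^n_{sh}\subseteq C^n_s$, with equality for $n\le1$, and $H^2_{sh}(G,A)$ is the group $H^2_{ss}(G,A)$ of [Ne04]. By [Ne04, Prop. II.6] it classifies the Lie group extensions of $G$ by the module $A$, whether or not $G$ is connected.

If $V$ is a $\pi_0(G)$-module, then (2.1) shows that $N^*(G,V)$ is a subcomplex of $C^*(G,V)$. We denote its cohomology by $H^*_N(G,V)$. For a Lie group $G$ this is $H^*_{sh}(G,V)$ for the discrete module $V$.

**Proposition II.3.** *The map $\psi^p$ induces an isomorphism*
$$F^pC^{p+q}_{sh}/F^{p+1}C^{p+q}_{sh}\cong N^p(G,L^q).$$

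**Proof.** Let $f\in F^p$ and $|a|<p$. Choose an open identity neighborhood $U$ such that $f(a*z)=0$ whenever all letters of $z$ lie in $U$. For $y\in U^{p-|a|}$ and $w=\bar a\bar y$, associativity shows that $(\psi^pf)(a*y)$ is the germ of
$$x\mapsto f\big(a*(y*{}^{w^{-1}}x)\big).$$
This germ is zero. So $\psi^p$ maps $F^p$ into $N^p(G,L^q)$, and its kernel is $F^{p+1}$.

For $p=0$, take an admissible normalized function on some open $U^q$ and extend it by zero to $f\in C^q(G,A)$. A summand of $f(a*x)$ is zero if some letter of $a$ lies outside $U$, and otherwise it is admissible for $x$ near the identity. Hence $C^q_{sh}(G,A)\to L^q$ is surjective.

Now let $p$ be arbitrary and $c\in N^p(G,L^q)$. The cochain $g\mapsto\bar g^{-1}.c(g)$ also lies in $N^p(G,L^q)$, because all words in $a*x$ have the same product. By Proposition I.4 it lifts to some $b\in N^p(G,C^q_{sh}(G,A))$. Put
$$f(g,h)=\bar g.\big(b(g)(h)\big),\qquad g\in G^p,\ h\in G^q.$$
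We evaluate $f(a*x)$ using (1.1). For $x$ near the identity, the terms with non-empty $x'$ vanish because $b\in N^p$. Thus $f(a*x)=0$ if $|a|<p$, and
$$f(a*x)=\overline{a'}.\big(b(a')(a''*x)\big)\qquad\text{if }a=a'a'',\ |a'|=p.$$
This is admissible near the identity, so $f\in F^pC^{p+q}_{sh}$. For $|a|=p$ it shows that $f_a$ has the same germ as $\bar a.b(a)$, namely $c(a)$. ∎

**Corollary II.4.** *The group $G_0$ acts trivially on $H^q(L^*)$. The filtration defines a natural first quadrant spectral sequence with*
$$E_1^{p,q}=N^p(G,H^q(L^*)),\qquad E_2^{p,q}=H^p_N(G,H^q(L^*))\ \Longrightarrow\ H^{p+q}_{sh}(G,A).$$
*Its edge homomorphism to $H^q(L^*)$ is given by taking germs.*

**Proof.** By Proposition II.3 and (2.1), $E_0^{p,*}=N^p(G,L^*)$ with differential $\pm d''$. Proposition I.4 gives $E_1$, and (2.1) gives $d_1=d'$. For $c\in H^q(L^*)$, the function $g\mapsto g.c-c$ is $d_1c$, so it lies in $N^1$. Hence the stabilizer of $c$ is open and contains $G_0$. The filtration is finite in each degree, which gives convergence. ∎

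## III. The cohomology of the classifying space

For an abelian group $V$, let $G$ act on $\operatorname{Map}(G,V)$ by $(g.\phi)(u)=\phi(g^{-1}u)$. Evaluation at $\mathbf 1$ identifies homogeneous cochains with values in this module with arbitrary normalized functions $G^{n+1}\to V$. This complex has cohomology $V$, concentrated in degree $0$. Its germs are the normalized Alexander–Spanier cochains of Appendix A. By Lemma A.2, Corollary II.4 in situation (b) yields a spectral sequence
$$H^p_N\big(G,H^q_{\rm sing}(G,V)\big)\ \Longrightarrow\ H^{p+q}(\text{point},V),\tag{3.1}$$
which is natural in $G$.

**Lemma III.1.** *Let $i\colon G\to K$ and $r\colon K\to G$ be continuous homomorphisms such that $ri=\mathrm{id}$ and $i$ is a homotopy equivalence. Then $i^*\colon H^*_N(K,V)\to H^*_N(G,V)$ is bijective for every module $V$ over $\pi=\pi_0(G)=\pi_0(K)$.*

**Proof.** The map $i^*$ is split surjective; let $R^p(V)$ be its kernel in degree $p$. By Proposition I.4, the functors $R^p$ have long exact sequences. The spectral sequence (3.1) for $G$ is a direct summand of the one for $K$. The complementary summand converges to $0$ and has $E_2^{p,q}=R^p(H^q_{\rm sing}(G,V))$.

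Suppose that $R^p=0$ on all $\pi$-modules for $p<n$. Then $E_2^{n,0}=E_\infty^{n,0}=0$, that is, $R^n(\operatorname{Map}(\pi,V))=0$, where $\pi$ acts by right translation. Each $\pi$-module $V$ embeds in $\operatorname{Map}(\pi,V)$ by its orbit maps. Since $R^{n-1}=0$, the long exact sequence gives $R^n(V)=0$. The lemma follows by induction. ∎

**Theorem III.2.** *For every $\pi_0(G)$-module $V$ there is a natural isomorphism*
$$H^*_N(G,V)\cong H^*(BG,V).$$

**Proof.** Let $K_s=C(\Delta^s,G)$ with the compact-open topology. These groups form a simplicial topological group. The sets $S_sU=C(\Delta^s,U)$, for contractible open identity neighborhoods $U$, form a basis of contractible identity neighborhoods of $K_s$. The bisimplicial set $(K_s)^n=C(\Delta^s,G^n)$ is the singular complex of the nerve of $G$. Hence the double complex $C^n(K_s,V)$ computes $H^*(BG,V)$.

By Lemma III.1, restriction to constant maps is a quasi-isomorphism $N^*(K_s,V)\to N^*(G,V)$ for each $s$. So the double subcomplex $N^n(K_s,V)$ computes $H^*_N(G,V)$. It remains to show that, for fixed $n$, the cosimplicial group
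$$s\mapsto C^n(K_s,V)/N^n(K_s,V)$$
is acyclic. By Proposition II.3 it has a finite filtration with quotients
$$s\mapsto N^p\big(K_s,M^q(K_s,V)\big),\qquad p+q=n,\quad q\geq1.\tag{3.2}$$

The complex $t\mapsto M^q(K_t,V)$ is the direct limit, over $U$, of the reduced cochain complexes of the smash powers $(S_\bullet U)^{\wedge q}$. These simplicial sets are contractible, so the limit is acyclic. By Proposition I.4, the complex $t\mapsto N^p(K_s,M^q(K_t,V))$ is acyclic for each $s$. Finally, (3.2) is the diagonal of this bicosimplicial group. By the Eilenberg–Zilber Theorem [We94, §8.5] it has the same cohomology as the total complex, which is acyclic. ∎

From now on we identify these groups. The corresponding theorem for Segal's cohomology of topological groups is in [Se70].

Let $G$ be connected, $m\geq1$, and $c\in N^{m+1}(G,V)$ a cocycle. The function $b=\hat c(\mathbf 1,\cdot)$ on $G^{m+1}$ satisfies $db=\hat c$, so it defines an Alexander–Spanier cocycle. If $c=dc'$ with $c'\in N^m$, then $b=\hat c'-d(\hat c'(\mathbf 1,\cdot))$ defines a coboundary. We obtain a *suspension map*
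$$\Sigma\colon H^{m+1}(BG,V)\to H^m_{\rm sing}(G,V).$$
Write $v$ for the chain map sending a singular simplex to its tuple of vertices. For a sufficiently fine singular $m$-cycle $\sigma$ we have
$$\langle\Sigma[c],\sigma\rangle=\hat c(z)\quad\text{for any chain of tuples $z$ with }\partial z=v(\sigma).\tag{3.3}$$
Indeed, the right hand side does not depend on $z$, and we may take for $z$ the cone with vertex $\mathbf 1$.

**Lemma III.3.** *If $G$ is $(k-1)$-connected, $k\ge1$, then $\Sigma$ is bijective for $m=k$ and injective for $m=k+1$.*

**Proof.** Since $db=\hat c$, the class $\Sigma[c]\in E_2^{0,m}$ survives to $E_{m+1}$ in (3.1), and $d_{m+1}\Sigma[c]$ is the image of $[c]$ in $E_{m+1}^{m+1,0}$. As $BG$ is $k$-connected, the columns $1\le p\le k$ of $E_2$ vanish. Thus $E_{m+1}^{m+1,0}=E_2^{m+1,0}$ for $m\le k+1$, which proves injectivity. For $m=k$, the map $d_{k+1}$ is defined on all of $E_2^{0,k}$, and it is injective because $E_\infty^{0,k}=0$. It is therefore inverse to $\Sigma$. ∎

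## IV. Smooth germs and Lie algebra cohomology

From now on $G$ is a Lie group. In Sections IV–VI, $A$ is a smooth module satisfying (R), and $L^*$ is the complex of smooth germs. In finite dimensions the result of this section goes back to van Est and Świerczkowski [Sw71]. For the integration over cubes see also [CMS17] and [MS20].

Choose a chart $\varphi$ of $G$ on a convex $0$-neighborhood in $\mathfrak g$, with $\varphi(0)=\mathbf 1$ and $d\varphi(0)=\mathrm{id}$. Put $\lambda_t(x)=\varphi(t\varphi^{-1}(x))$. We use smooth cubical chains modulo degenerate cubes, with
$$\partial c=\sum_i(-1)^{i-1}\big(c|_{t_i=1}-c|_{t_i=0}\big).$$
For a cube $c$ close to $u\in G$, define the cone $(\kappa_uc)(t,s)=u\lambda_t(u^{-1}c(s))$. Then $\partial\kappa_u+\kappa_u\partial=\mathrm{id}$ in positive degrees. For tuples near the diagonal put
$$\langle g_0\rangle=g_0,\qquad\langle g_0,\dots,g_n\rangle=\kappa_{g_0}\langle g_1,\dots,g_n\rangle.$$
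This is a chain map which commutes with left translations and depends smoothly on the $g_i$. If $g_i=g_{i+1}$ for some $i$, then the cube has rank less than $n$ everywhere, because $\lambda_t\lambda_{t'}=\lambda_{tt'}$ and $\lambda_t(\mathbf 1)=\mathbf 1$. By Stokes' Theorem,
$$\widehat{J\omega}(g_0,\dots,g_n)=q_A\int_{\langle g_0,\dots,g_n\rangle}\omega^{\rm eq}$$
defines a chain map $J\colon C^*_c(\mathfrak g,A)\to L^*$, where $J=\mathrm{id}$ in degree $0$.

**Proposition IV.1.** *The map $D\colon L^*\to C^*_c(\mathfrak g,A)$ is a homotopy equivalence with homotopy inverse $J$.*

**Proof.** The cube defining $(J\omega)(\varphi(x_1),\dots,\varphi(x_n))$ is given in the chart by
$$t\mapsto t_1x_1+t_1t_2x_2+\dots+t_1\cdots t_nx_n,$$
up to terms of order at least two in $x$. So the Taylor expansion of the integral starts in order $n$ with
$$\omega(x_1,\dots,x_n)\int_{[0,1]^n}t_1^{n-1}t_2^{n-2}\cdots t_{n-1}\,dt=\frac1{n!}\,\omega(x_1,\dots,x_n).$$
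Hence $DJ=\mathrm{id}$.

For locally defined smooth functions $F$, not necessarily equivariant, put
$$(TF)(g_0,\dots,g_n)=q_A\int_{\langle g_0,\dots,g_n\rangle}\tau F,$$
and $TF=F$ for $n=0$. Then $T$ commutes with $d$, and $T\hat f=\widehat{JDf}$. Lemma A.1 provides an operator $h$ with $dh+hd=T-\mathrm{id}$. By its defining formula (A.1), $h\hat f$ is smooth near the diagonal and equivariant. It is also normalized: if $g_i=g_{i+1}$, the summands with $r\le i$ vanish by the rank property, and those with $r>i$ vanish because $\hat f$ is normalized. Thus $h$ is a homotopy on $L^*$ between $JD$ and the identity. ∎

## V. The kernel and the image of the differentiation map

**Theorem V.1.** *Let $G$ be any Lie group and $A$ a smooth $G$-module satisfying* (R). *There is a natural first quadrant spectral sequence*
$$E_2^{p,q}=H^p\big(BG,H^q_c(\mathfrak g,A)\big)\ \Longrightarrow\ H^{p+q}_{sh}(G,A)$$
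*whose edge homomorphisms are the maps $D_n\colon H^n_{sh}(G,A)\to H^n_c(\mathfrak g,A)^G$. In particular:*

1. *A class $[\omega]\in H^n_c(\mathfrak g,A)$ lies in the image of $D_n$ if and only if it is $G$-invariant and the successive obstructions $d_r[\omega]\in E_r^{r,n+1-r}$ vanish for $r=2,\dots,n+1$.*
2. *The kernel of $D_n$ has a finite filtration with quotients $E_\infty^{p,n-p}$, $1\le p\le n$.*

**Proof.** Apply Corollary II.4 in situation (a). Proposition IV.1 identifies the $G$-module $H^q(L^*)$ with $H^q_c(\mathfrak g,A)$ by means of $D$, and Theorem III.2 identifies the $E_2$-term. ∎

The obstructions are computed on cochains as follows. Every smooth germ extends to an element of $C^*_{sh}$. So $[\omega]$ survives to $E_r$ exactly if there is an $f\in C^n_{sh}(G,A)$ with germ $J\omega$ and $df\in F^r$. Then $d_r[\omega]$ is represented by
$$g\mapsto\big[D\big((df)_g\big)\big],\qquad g\in G^r.\tag{5.1}$$

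**Corollary V.2.** (Integrability criterion for non-connected groups) *Let $G$ and $A$ be as in Theorem V.1, and put $\pi=\pi_0(G)$ and $\mathcal H=H^1_c(\mathfrak g,A)$. For $\omega\in Z^2_c(\mathfrak g,\mathfrak a)$, the Lie algebra extension $\mathfrak a\oplus_\omega\mathfrak g$ integrates to a Lie group extension of $G$ by the module $A$ if and only if*

1. *$[\omega]$ is fixed by $\pi$,*
2. *$d_2[\omega]=0$ in $H^2(BG,\mathcal H)$, and*
3. *$d_3[\omega]=0$ in $H^3(BG,A^{G_0})/d_2H^1(\pi,\mathcal H)$.*

*In this case the equivalence classes of such extensions form a coset of the subgroup $\mathcal K=\ker D_2\subseteq H^2_{sh}(G,A)$. There is an exact sequence*
$$0\to H^1(\pi,A^{G_0})\to H^1_s(G,A)\to\mathcal H^\pi\to H^2(BG,A^{G_0})\to\mathcal K\to H^1(\pi,\mathcal H)\xrightarrow{d_2}H^3(BG,A^{G_0}).$$

**Proof.** By Remark II.2, the extensions are classified by $H^2_{sh}(G,A)$. The extension defined by $f$ has the Lie algebra $\mathfrak a\oplus_{Df}\mathfrak g$ by [Ne04, Lemma II.7], whose proof involves only identity neighborhoods of $G$ and $A$. Now use Theorem V.1 for $n=2$, its exact sequence of low degree terms, and $H^1(BG,\cdot)=H^1(\pi,\cdot)$. ∎

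We turn to the larger complex $C^*_s(G,A)$. Let $H^q_{\rm germ}=H^q(M^*(G,A))$ be the abstract cohomology of the group germ (cf. [vE62]), and let $j\colon H^q_c(\mathfrak g,A)\to H^q_{\rm germ}$ be induced by $J$.

**Theorem V.3.** *Let $G$ and $A$ be as in Theorem V.1.*

(a) *There is a spectral sequence converging to $H^*_s(G,A)$, with edge homomorphism $D$ and*
$${}'E_2^{p,q}=\begin{cases}j^{-1}\big((H^q_{\rm germ})^G\big)&p=0,\\ Z^1(\pi_0(G),H^q_{\rm germ})/d'(\operatorname{im}j)&p=1,\\ H^p(BG,H^q_{\rm germ})&p\ge2.\end{cases}$$
*It receives a morphism from the spectral sequence of Theorem V.1, which is the inclusion for $p=0$ and is induced by $j$ for $p\geq1$.*

(b) *If $G$ is $k$-connected, $k\geq0$, then $H^n_{sh}(G,A)\to H^n_s(G,A)$ is bijective for $n\le k+2$ and injective for $n=k+3$.*

**Proof.** (a) The complex $C^*_s$ is the preimage of $L^*$ under $\psi^0\colon C^*\to M^*$. Restrict the filtration of $C^*$ to it. By Proposition II.3, the graded pieces are $L^q$ for $p=0$ and $N^p(G,M^q)$ for $p\ge1$. As in Corollary II.4, the rows of the $E_1$-term are
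$$H^q_c(\mathfrak g,A)\xrightarrow{d'j}N^1(G,H^q_{\rm germ})\xrightarrow{d'}N^2(G,H^q_{\rm germ})\to\cdots.$$
The cocycles in $N^1$ are the crossed homomorphisms of $\pi_0(G)$. Theorem III.2 gives the remaining terms.

(b) By Propositions I.4 and II.3, the quotient $C^*/C^*_{sh}$ has graded pieces $N^p(G,M^q/L^q)$. The proof of Corollary II.4 applies to it and shows that $G$ acts trivially on $H^q(M^*/L^*)$.

The subcomplex $Q=C^*_s/C^*_{sh}$ has the same graded pieces for $p\geq1$, and none for $p=0$. Its $E_2$-term vanishes for $q=0$, since $M^0=L^0$. It vanishes for $p=1$, since $\pi_0(G)$ is trivial. For $p\ge2$ it is $H^p(BG,H^q(M^*/L^*))$, which is zero for $p\le k+1$. Hence $H^n(Q)=0$ for $n\le k+2$. ∎

## VI. Periods and fluxes

For $x\in\mathfrak g$, let $x_r$ be the corresponding right invariant vector field. Let $\omega\in Z^n_c(\mathfrak g,\mathfrak a)$, and let $\sigma$ be a smooth singular $k$-cycle in $G$, where $1\le k\le n$ and $q=n-k$. Define $\omega/\sigma\in C^q_c(\mathfrak g,A)$ by
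$$(\omega/\sigma)(x_1,\dots,x_q)=\int_\sigma\omega^{\rm eq}\big(\,\cdot\,,\dots,\cdot\,,(x_1)_r,\dots,(x_q)_r\big)$$
for $q\geq1$, and by $\omega/\sigma=q_A\int_\sigma\omega^{\rm eq}$ for $q=0$. We call these cochains the *fluxes* and the *periods* of $\omega$. For $n=2$ they are those of [Ne04].

For a $q$-cube $c$, put $(\sigma\times c)(s,t)=c(t)\sigma(s)$. For $q\geq1$, equivariance and Fubini's Theorem give
$$\int_{\sigma\times c}\omega^{\rm eq}=\int_c(\omega/\sigma)^{\rm eq}.\tag{6.1}$$

**Proposition VI.1.** *Let $G$ be connected, and suppose that $[\omega]$ survives to $E_{k+1}$. Let $c\in N^{k+1}(G,H^q_c(\mathfrak g,A))$ be the representative* (5.1) *of $d_{k+1}[\omega]$. Then $\omega/\sigma$ is a cocycle, and*
$$\langle\Sigma[c],\sigma\rangle=[\omega/\sigma].$$

**Proof.** Let $f$ be as in (5.1). Subdivision does not change either side, so we may assume that $\sigma$ is as fine as needed below. Put $y=v(\sigma)$ and choose $z$ with $\partial z=y$. By (3.3), the left hand side is the class of the smooth germ
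$$X\mapsto\widehat{df}(z\times X)=\hat f(y\times X)\pm\hat f(z\times\partial X).$$
The last term is the coboundary of a smooth germ because $f\in C^n_{sh}$. It is absent if $q=0$. Since $f$ has germ $J\omega$, for $X$ near the diagonal we have
$$\hat f(y\times X)=q_A\int_{\langle y\times X\rangle}\omega^{\rm eq}.$$

Regard smooth simplices as cubes through the iterated affine cone parametrization of the standard simplex. Let $s$ run through the faces of the simplices of $\sigma$, and $X$ through tuples of degree at most $q$ near the diagonal. The chain maps
$$\alpha(s\otimes X)=\langle v(s)\times X\rangle,\qquad\beta(s\otimes X)=s\times\langle X\rangle$$
agree in degree $0$. Put $H=0$ in degree $0$, and define recursively
$$H(s\otimes X)=\kappa_{X_0s_0}\big((\alpha-\beta-H\partial)(s\otimes X)\big),$$
where $s_0$ is the first vertex of $s$. There are at most $n$ steps, so all cones are defined if $\sigma$ is fine and $X$ is close enough to the diagonal. Then $\partial H+H\partial=\alpha-\beta$, and $H$ is smooth and left equivariant in $X$.

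Stokes' Theorem, $\partial\sigma=0$ and (6.1) now give
$$\hat f(y\times X)-\widehat{J(\omega/\sigma)}(X)=\pm\, q_A\int_{H(\sigma\otimes\partial X)}\omega^{\rm eq}.$$
The right hand side is the coboundary of a smooth equivariant germ, or zero if $q=0$. The assertion follows from Proposition IV.1. ∎

Together with Lemma III.3 this identifies the first obstruction in every degree. If $G$ is $(k-1)$-connected and $n\ge k$, it is
$$d_{k+1}[\omega]\in\operatorname{Hom}\big(\pi_k(G),H^{n-k}_c(\mathfrak g,A)\big),\qquad[\sigma]\mapsto[\omega/\sigma].\tag{6.2}$$
Here and below, homotopy classes are represented by smooth maps [Ne02, Th. A.3.7].

**Theorem VI.2.** *Let $n\geq2$, let $G$ be an $(n-2)$-connected Lie group, and let $A=\mathfrak a/\Gamma_A$ satisfy* (R). *Then $D_q\colon H^q_s(G,A)\to H^q_c(\mathfrak g,\mathfrak a)$ is bijective for $1\le q\le n-2$, and the sequence*
$$\begin{aligned}0\to H^{n-1}_s(G,A)&\xrightarrow{D}H^{n-1}_c(\mathfrak g,\mathfrak a)\xrightarrow{\rm per}\operatorname{Hom}(\pi_{n-1}(G),A^G)\to H^n_s(G,A)\\ &\xrightarrow{D}H^n_c(\mathfrak g,\mathfrak a)\xrightarrow{({\rm per},\,{\rm flux})}\operatorname{Hom}(\pi_n(G),A)\times\operatorname{Hom}\big(\pi_{n-1}(G),H^1_c(\mathfrak g,\mathfrak a)\big)\end{aligned}$$
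*is exact. The maps* per *and* flux *send $[\omega]$ to $[\sigma]\mapsto[\omega/\sigma]$.*

**Proof.** By Theorem V.3(b), we may replace $H_s$ by $H_{sh}$. In Theorem V.1 the columns $1\le p\le n-1$ of $E_2$ vanish, and
$$E_2^{n,q}=\operatorname{Hom}\big(\pi_{n-1}(G),H^q_c(\mathfrak g,A)\big)$$
by Lemma III.3. With (6.2), this proves everything except exactness at $H^n_c(\mathfrak g,\mathfrak a)$.

A class $[\omega]$ of degree $n$ has two obstructions. The first is $d_n[\omega]\in E_n^{n,1}\subseteq E_2^{n,1}$, which is the flux by (6.2). Assume that it vanishes. The second is
$$d_{n+1}[\omega]\in E_{n+1}^{n+1,0}=H^{n+1}(BG,A^G).$$
Since $G$ is connected, $A^G=\mathfrak a^G/\Gamma_A$, which is divisible. Lemma III.3 therefore embeds $H^{n+1}(BG,A^G)$ in $\operatorname{Hom}(H_n(G),A^G)$. By Proposition VI.1, the image of the second obstruction is given on smooth cycles by the periods of $\omega$.

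For $n\ge3$, the Hurewicz map $\pi_n(G)\to H_n(G)$ is surjective, and the proof is complete. For $n=2$, its cokernel is $\Lambda^2\pi_1(G)$ by Hopf's Theorem. This group is generated by the tori $\gamma\times\eta$ of pairs of smooth loops. The periods over these tori vanish by (6.1), because $\omega/\gamma$ is a coboundary. So again the second obstruction vanishes exactly when the spherical periods do. ∎

For $n=2$ we recover the description of the kernel and the image of $D_2$ in [Ne04, Th. VII.2].

## VII. Globally smooth cochains

Let $C^*_{gs}(G,A)\subseteq C^*_{sh}(G,A)$ be the complex of globally smooth normalized cochains. We call $G$ *smoothly paracompact* if every open cover has a subordinate locally finite smooth partition of unity.

**Theorem VII.1.** *If $G$ is smoothly paracompact and $\mathfrak a$ is a smooth locally convex $G$-module, then $H^n_{gs}(G,\mathfrak a)\to H^n_{sh}(G,\mathfrak a)$ is bijective for all $n$.*

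**Proof.** Let $Y^m=C^\infty(G^{m+1},\mathfrak a)$, as in Definition II.1(c). The standard resolution $0\to\mathfrak a\to Y^0\to Y^1\to\cdots$ has the contraction $\phi\mapsto\phi(\mathbf 1,\cdot)$. This contraction preserves admissible maps and commutes with $f\mapsto f_g$. So, for fixed $n$, the complexes $C^n_{gs}(G,Y^*)$ and $C^n_{sh}(G,Y^*)$ resolve $C^n_{gs}(G,\mathfrak a)$ and $C^n_{sh}(G,\mathfrak a)$. It therefore suffices to prove the assertion for each module $Y^m$.

Put $V=C^\infty(G^m,\mathfrak a)$. The formula $\tilde\phi(g)(u)=g^{-1}.\phi(g,gu)$ identifies $Y^m$ with the submodule of jointly smooth maps in $\operatorname{Map}(G,V)$. Consider the inclusions
$$C^*_{gs}(G,Y^m)\subseteq C^*_{sh}(G,Y^m)\subseteq C^*(G,\operatorname{Map}(G,V)).$$
The outer complexes consist of the smooth, respectively all, normalized functions $G^{n+1}\to V$. Both have cohomology $V$, concentrated in degree $0$. So the composite inclusion is a quasi-isomorphism.

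By Lemma A.3, the second inclusion induces an isomorphism on the cohomology of germs, hence on the $E_1$-terms of Corollary II.4. It is therefore a quasi-isomorphism, and then so is the first. ∎

Thus, for smoothly paracompact $G$ and Mackey complete $\mathfrak a$, Theorem V.1 also decides which Lie algebra classes come from globally smooth group cocycles.

## VIII. Examples

In Examples VIII.1–5 the module is $\mathbb R$ with the trivial action.

**Example VIII.1.** (An obstruction caused by the components.) Let $G=\mathbb R^2\times\mathbb Z^2$ with
$$(x,m)(y,n)=(x+y+m_1n_2e_1,\ m+n),$$
and let $\omega$ be the area form on $\mathfrak g=\mathbb R^2$. It is $G$-invariant and integrates over $G_0$ to the Heisenberg group $H$.

A corresponding central extension of $G$ would act on $H$ through the abelian group $\operatorname{Hom}(G_0,\mathbb R)$. Its commutators would therefore centralize $H$. But one of these commutators lies over $e_1$, so it is not central in $H$. Hence no such extension exists. Since $BG\simeq\mathbb T^2$, the third condition of Corollary V.2 is void, and $d_2[\omega]\ne0$.

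**Example VIII.2.** (Vanishing of periods and fluxes is not sufficient.) Let $G=\mathrm{SL}_2(\mathbb R)$, and let $[\omega]$ generate $H^3(\mathfrak g,\mathbb R)$. All classes $[\omega/\sigma]$ vanish, because $H^1(\mathfrak g,\mathbb R)=H^2(\mathfrak g,\mathbb R)=0$ and $H_3(G)=0$.

By van Est's Theorem [vE55], $H^3_{gs}(G,\mathbb R)\cong H^3(\mathfrak g,\mathfrak{so}_2,\mathbb R)=0$. Theorems VII.1 and V.1 thus imply that $d_4[\omega]\neq0$ in $H^4(BG,\mathbb R)$.

The class does not come from $H^3_s(G,\mathbb R)$ either. Abstract local homomorphisms extend to the universal covering group, which is perfect, so $H^1_{\rm germ}=0$. In Theorem V.3 we therefore have ${}'E_2^{2,1}={}'E_2^{1,2}=0$. Hence ${}'E_4^{4,0}=H^4(BG,\mathbb R)$, and the obstruction remains non-zero.

**Example VIII.3.** ($H^2_s\ne H^2_{sh}$.) Let $G=\mathbb Z\times\mathbb R$, and let $\phi\colon\mathbb R\to\mathbb R$ be additive and discontinuous. The biadditive map $f((m,x),(n,y))=m\phi(y)$ is a cocycle vanishing on $G_0\times G_0$. For $g=(1,0)$ we have $f_g(0,y)=\phi(y)$. So $f$ lies in $C^2_s$ but not in $C^2_{sh}$. Since $C^1_s=C^1_{sh}$, the cohomology groups differ as well. This answers Problem II of [Ne04] in the negative.

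**Example VIII.4.** ($H^3_s\ne H^3_{sh}$ for a connected group.) Let $\mathbb T=\mathbb R/\mathbb Z$, and let $s\colon\mathbb T\to(-\frac12,\frac12]$ be the standard section. The cocycle $e=ds$ vanishes near the identity. Choose a non-zero abstract homomorphism $\phi\colon\mathbb T\to\mathbb R$. Then
$$f(x,y,z)=e(x,y)\phi(z)$$
vanishes near the identity and equals $d(s\cup\phi)$. In particular $f\in Z^3_s(\mathbb T,\mathbb R)$.

Suppose that $f=db$ with $b$ continuous near the identity. Then $c=s\cup\phi-b$ is a $2$-cocycle on an abelian group, so $c(x,y)-c(y,x)$ is biadditive. It therefore vanishes when $x$ is a torsion element. For a small non-zero torsion element $x$ we obtain
$$s(x)\phi(y)=b(x,y)-b(y,x).$$
Thus $\phi$ is continuous near the identity and hence zero, a contradiction.

So $H^3_s(\mathbb T,\mathbb R)\neq0$, and the same holds for cochains that are continuous near the identity. On the other hand, the globally continuous and globally smooth cohomology of a compact group vanishes in positive degrees. This is the counterexample to the statement in [FW12] mentioned in the introduction. By Theorem VII.1 we have $H^3_{sh}(\mathbb T,\mathbb R)=0$, so the range in Theorem V.3(b) is sharp for $k=0$.

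**Example VIII.5.** (Vanishing of the flux is not necessary for $H^3_s$.) Let $\mathfrak n=\ell^2\oplus\ell^2\oplus\ell^2$ with
$$[(x,y,z),(x',y',z')]=\big(0,0,(x_iy_i'-x_i'y_i)_i\big).$$
Let $\lambda$ be a linear functional of the third component which agrees with $z\mapsto\sum_iz_i$ on $\ell^1$. Then $\omega=\lambda([\cdot,\cdot])$ is a continuous cocycle. Its class in $H^2_c(\mathfrak n,\mathbb R)$ is non-zero, because no continuous functional on $\ell^2$ takes the value $1$ on all standard basis vectors.

Let $N$ be the Hilbert–Lie group $\mathfrak n$ with product $u+u'+\frac12[u,u']$. As group cochains on $N$, we have $d\lambda=-\frac12\omega$. On $G=\mathbb T\times N$, with $s$ and $e$ as above, consider the cocycle
$$f=d(s\cup\lambda)=e\cup\lambda+\tfrac12\,s\cup\omega.$$
It is smooth near the identity, and $Df=\theta\wedge\omega$ for $\theta=Ds$. Thus $[\theta\wedge\omega]$ comes from $H^3_s(G,\mathbb R)$. However, its flux along the circle $\mathbb T$ is $[\omega]\neq0$. By (6.2) it does not come from $H^3_{sh}(G,\mathbb R)$.

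In particular, the groups $H^q_{\rm germ}$ in Theorem V.3(a) cannot be replaced by Lie algebra cohomology.

**Example VIII.6.** (Completeness cannot be omitted from (R).) Let $G=\mathbb R$ act by translation on the space $\mathfrak a\subseteq C^\infty(\mathbb R)$ of rational functions without real poles. The Lie algebra $1$-cocycle $1\mapsto(1+x^2)^{-1}$ could only integrate to $t\mapsto\arctan(x+t)-\arctan x$, which does not take values in $\mathfrak a$. So $D_1$ is not surjective, although $BG$ is contractible.

## Appendix A. Alexander–Spanier cochains on groups

The results of this appendix are variants of known facts; see [EK64] and [Fu11]. On functions of tuples, $d$ denotes the alternating sum over the omission of one argument.

**Lemma A.1.** *Let $T$ be an additive, degree preserving operator on locally defined functions of tuples. Assume that $T$ commutes with $d$ and fixes the constant functions of one variable. For $F$ of degree $n$, put*
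$$(hF)(g_0,\dots,g_{n-1})=\sum_{r=0}^{n-1}(-1)^r\,T\big(F(g_0,\dots,g_r,\cdot)\big)(g_r,\dots,g_{n-1}).\tag{A.1}$$
*Then $dhF+hdF=TF-F$ wherever all terms are defined.*

**Proof.** Put $\Phi_F(u|w)=T(F(u,\cdot))(w)$, read as $F(u)$ if $w$ is empty. By the assumptions, $\Phi_{dF}(u|w)$ is the alternating sum of the values of $\Phi_F$ obtained by omitting one entry of $(u|w)$. The prism operator
$$P(g_0,\dots,g_n)=\sum_r(-1)^r(g_0,\dots,g_r\,|\,g_r,\dots,g_n)$$
satisfies $(\partial P+P\partial)(g)=(\,|g)-(g|\,)$. Now apply $\Phi_F$. ∎

For an identity neighborhood $U$, call a tuple or a singular simplex in $G$ *$U$-small* if $x^{-1}y\in U$ for any two of its points. Let $E^U$ and $S^U$ be the chain complexes spanned by the $U$-small tuples and singular simplices. Put
$$AS^*(G,V)=\varinjlim_U\operatorname{Hom}(E^U,V).$$

**Lemma A.2.** *If $G$ has a basis of contractible open identity neighborhoods, then the vertex maps $v\colon S^U\to E^U$ induce a natural isomorphism $H^q(AS^*(G,V))\cong H^q_{\rm sing}(G,V)$.*

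**Proof.** By subdivision, every $S^U$ computes singular cohomology. Given $U$ and $q$, choose contractible open identity neighborhoods $W_0,\dots,W_{q+1}$ with $W_iW_i\subseteq W_{i+1}$ and $W_{q+1}^{-1}W_{q+1}\subseteq U$.

To a $W_0$-small tuple or singular simplex of degree $i\le q+1$ with first vertex $g$, assign the set $gW_i$. It contains the simplex and the sets assigned to its faces. The singular complex of $gW_i$ and the complex of all tuples in $gW_i$ are acyclic subcomplexes of $S^U$ and $E^U$.

The Acyclic Carrier Theorem gives a chain map $\mu\colon E^{W_0}\to S^U$ in degrees at most $q+1$. It also gives homotopies, in degrees at most $q$, from $v\mu$ and $\mu v$ to the inclusions. Passing to the direct limit proves the lemma. ∎

**Lemma A.3.** *Let $G$ be a smoothly paracompact Lie group and $V=C^\infty(G^m,\mathfrak a)$ for a locally convex space $\mathfrak a$. The elements of $AS^*(G,V)$ with a jointly smooth representative form a subcomplex whose inclusion is a quasi-isomorphism.*

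**Proof.** Given an open $U$, choose a symmetric open identity neighborhood $W$ with $W^3\subseteq U$. Let $(\rho_u)$ be a smooth partition of unity subordinate to $(uW)_{u\in G}$. For $F$ defined on $U$-small tuples, put
$$(TF)(g_0,\dots,g_n)=\sum_{u_0,\dots,u_n}\rho_{u_0}(g_0)\cdots\rho_{u_n}(g_n)\,F(u_0,\dots,u_n).$$
Lemma A.1 applies on $W$-small tuples. The function $TF$ is always smooth, and $hF$ is smooth whenever $F$ is.

Each cocycle $F$ is therefore cohomologous to the smooth cocycle $TF$. If $F$ is smooth and $F=dB$ on $U$-small tuples, then $F=d(TB-hF)$ has a smooth primitive. ∎
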